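\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{reptheorem}[1]
  {\renewcommand{\repname}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}

\begin{document}
\title[Extremality via Euclid's algorithm]{Extremality of Gauss-invariant measures via Euclid's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L. Fishman, D. Simmons, and M. Urba\'nski \cite{FSU} showed that a Gauss-invariant probability measure with finite Lyapunov exponent gives no mass to the very well approximable numbers. We prove this from first principles in under a page, using Euclid's algorithm, the triangle inequality, and the first Borel--Cantelli lemma. The proof involves neither ergodic theory nor the theory of convergents. We then give short proofs of their Khinchine-type theorem, of the existence of Ahlfors regular measures obeying such a law, and of the existence of a non-extremal invariant measure, all without thermodynamic formalism.
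\end{abstract}
\maketitle

\section{Introduction}

\begin{definition}
Given $\psi:\N\to(0,\infty)$, call an irrational number $x$ \emph{$\psi$-approximable} if the inequality
\[
\left|x-\frac pq\right|\le\psi(q)
\]
has infinitely many rational solutions $p/q$. Call $x$
\begin{itemize}
\item \emph{very well approximable} if this happens with $\psi(q)=q^{-s}$ for some $s>2$;
\item \emph{Liouville} if this happens with $\psi(q)=q^{-s}$ for every $s$.
\end{itemize}
\end{definition}

{\bf Convention.} Measures are Borel, $X=(0,1)\setminus\Q$, and $\gamma=(1+\sqrt5)/2$. We write $A\lesssim B$ if $A$ is at most a constant multiple of $B$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\subsection{Extremal measures}
A measure is \emph{extremal} if almost no point is very well approximable. B. Weiss \cite{Weiss} derived extremality from a geometric decay condition. Fishman, Simmons, and Urba\'nski found a dynamical criterion, in terms of the Gauss map
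\[
G:X\to X,\qquad G(x)=\frac1x-\left\lfloor\frac1x\right\rfloor .
\]

\begin{definition}
The \emph{Lyapunov exponent} of a $G$-invariant probability measure $\mu$ on $X$ is
\[
\chi_\mu=\int\log|G'|\,d\mu=2\int\log(1/x)\,d\mu(x).
\]
\end{definition}

Our main purpose is to give a simpler proof of their criterion \cite[Theorem 2.1]{FSU}.

\begin{reptheorem}{thmextremal}
Every $G$-invariant probability measure $\mu$ on $X$ with $\chi_\mu<\infty$ is extremal.
\end{reptheorem}

The original proof has an arithmetic half and an ergodic half. The first uses Legendre's theorem to reduce to the convergents $p_n/q_n$, estimates $|x-p_n/q_n|$, and compares $\log q_n$ with a Birkhoff sum. The second uses the ergodic decomposition and Birkhoff's theorem. The later proof of J. Aaronson and H. Nakada \cite[\S1 and \S4]{AN} applies the ergodic theorem to a formula for the irrationality exponent, which they attribute to Y. Bugeaud and which rests on the same three facts about convergents.

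The proof below needs none of these five ingredients. We take an arbitrary fraction $p/q$ and run Euclid's algorithm on $(q,p)$, but with the quotients that belong to $x$. The triangle inequality controls the change in $1/(q|qx-p|)$ at each step, and the algorithm stops after $n=O(\log q)$ steps. This gives
\[
|x-p/q|\ge G^n(x)/(4q^2)
\]
(Lemma \ref{lemeuclid}). It remains only to note that $G^n(x)$ is almost surely not exponentially small.

The hypothesis on $\chi_\mu$ cannot be dropped \cite[Theorem 4.5]{FSU}. We include a brief verification.

\begin{reptheorem}{thmliouville}
For some $G$-invariant probability measure on $X$, almost every point is Liouville.
\end{reptheorem}

\subsection{A Khinchine-type law}
For $\alpha>0$, a nonzero measure $\mu$ on $\R$ is \emph{Ahlfors $\alpha$-regular} if $\mu(B(x,r))\asymp r^\alpha$ for $x$ in its support and $0<r\le1$.

\begin{definition}
A measure \emph{obeys the Khinchine law with exponent $\alpha$} if, whenever $q^2\psi(q)$ is nonincreasing, the set of $\psi$-approximable numbers is null or conull according as the series
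\begin{equation}\label{series}
\sum_{q=1}^\infty q^{2\alpha-1}\psi(q)^\alpha
\end{equation}
converges or diverges.
\end{definition}

For $I\subset\N$, let $J_I$ consist of the points of $X$ having all their partial quotients in $I$, and let $\HH^h$ denote $h$-dimensional Hausdorff measure. As a second application of Lemma \ref{lemeuclid}, we reprove \cite[Theorem 6.1]{FSU} and the existence statement drawn from it in \cite[\S1]{FSU}.

\begin{reptheorem}{thmkhinchine}
Let $I\subset\N$ be infinite and let $h=\dim_H J_I$. If $\HH^h|_{J_I}$ is Ahlfors $h$-regular, then it obeys the Khinchine law with exponent $h$.
\end{reptheorem}

\begin{reptheorem}{thmexistence}
For each $0<\alpha\le1$, some Ahlfors $\alpha$-regular probability measure obeys the Khinchine law with exponent $\alpha$.
\end{reptheorem}

It is from the last statement that \cite{FSU} deduces the negative answer to a question of D. Y. Kleinbock, E. Lindenstrauss, and Weiss \cite[Question 10.1]{KLW}. The original proofs of these two theorems go through topological pressure, conformal and invariant measures, and a combinatorial description of Ahlfors regularity. Here both follow from a single estimate, \eqref{local} below.

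\begin{remark}
Our construction for Theorem \ref{thmexistence} lets the set of allowed digits vary. It therefore does not recover the further fact \cite[Theorem 7.1]{FSU} that the measure may be taken proportional to some $\HH^\alpha|_{J_I}$. Nor do we reprove the combinatorial description \cite[Theorem 5.5]{FSU}. Neither result is used here.
\end{remark}

Section \ref{secextremal} contains the entire proof of Theorem \ref{thmextremal} and can be read alone. Section \ref{secbranches} sets up notation for the other results and proves Theorem \ref{thmliouville}. Section \ref{seckhinchine}, which uses both of these sections, proves Theorem \ref{thmkhinchine}. Section \ref{secexistence} builds on Sections \ref{secbranches} and \ref{seckhinchine} to prove Theorem \ref{thmexistence}.

\section{Proof of Theorem \ref{thmextremal}}\label{secextremal}

We restate the main theorem.

\begin{theorem}\label{thmextremal}
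Every $G$-invariant probability measure $\mu$ on $X$ with $\chi_\mu<\infty$ is extremal.
\end{theorem}

All of the arithmetic is in the following lemma.

\begin{lemma}\label{lemeuclid}
For any $x\in X$, $p\in\Z$, and $q\in\N$, there is an integer $n\ge0$ such that
\[
\gamma^{n-1}\le q\qquad\text{and}\qquad\left|x-\frac pq\right|\ge\frac{G^n(x)}{4q^2}.
\]
\end{lemma}

\begin{proof}
Put $x_j=G^j(x)$ and $a_j=\lfloor1/x_j\rfloor\ge1$, so that $1/x_j=a_j+x_{j+1}$. Define integers
\[
k_0=q,\qquad k_1=p,\qquad k_{j+2}=k_j-a_jk_{j+1}.
\]
If $k_0,\dots,k_n$ are all positive, then $k_j\ge k_{j+1}+k_{j+2}$ for $j\le n-2$. Since $\gamma^2=\gamma+1$, downward induction gives
\begin{equation}\label{fibonacci}
k_j\ge\gamma^{n-1-j}\qquad(0\le j\le n),
\end{equation}
and in particular $q\ge\gamma^{n-1}$. So there is a largest such $n$. We fix it, and then $k_{n+1}\le0$.

For $j\le n$ let $d_j=|k_jx_j-k_{j+1}|$, which is positive because $x_j$ is irrational. For $j<n$ we have $k_{j+1}x_{j+1}-k_{j+2}=k_{j+1}/x_j-k_j$, so $d_{j+1}=d_j/x_j$. Dividing the triangle inequality $k_{j+1}\le k_jx_j+d_j$ by $k_jk_{j+1}d_j$ therefore gives
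\[
\frac1{k_jd_j}\le\frac1{k_{j+1}d_{j+1}}+\frac1{k_jk_{j+1}}.
\]
Sum over $j<n$. By \eqref{fibonacci}, the last terms total at most $\sum_{i\ge0}\gamma^{-i}<3$. Also $k_nd_n\ge x_n$, since $k_n\ge1$ and $k_{n+1}\le0$. Hence
\[
\frac1{q|qx-p|}=\frac1{k_0d_0}\le\frac1{x_n}+3\le\frac4{x_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmextremal}]
Fix $\varepsilon>0$. By invariance,
\[
\sum_{n\ge1}\mu\{x:G^n(x)<\gamma^{-\varepsilon n}\}
=\sum_{n\ge1}\mu\left\{x:\frac{\log(1/x)}{\varepsilon\log\gamma}>n\right\}
\le\frac{\chi_\mu}{2\varepsilon\log\gamma}<\infty.
\]
By the Borel--Cantelli lemma, for almost every $x$ there is $c>0$ such that $G^n(x)\ge c\gamma^{-\varepsilon n}$ for all $n\ge0$. For such $x$, Lemma \ref{lemeuclid} gives
\[
\left|x-\frac pq\right|\ge\frac{c\,(\gamma q)^{-\varepsilon}}{4q^2}\qquad\text{for all }p\in\Z,\ q\in\N.
\]
Taking $\varepsilon=1,\frac12,\frac13,\dots$ shows that almost no $x$ is very well approximable.
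\end{proof}

\begin{remark}
The bound \eqref{fibonacci} is G. Lam\'e's argument for the length of Euclid's algorithm \cite{Lame}. The Borel--Cantelli step is the usual proof that $f\circ G^n=o(n)$ almost everywhere for integrable $f$. The statement of Lemma \ref{lemeuclid} can also be extracted from Legendre's theorem and the classical estimates for convergents \cite{Khi}; for a convergent it is a weak form of O. Perron's identity $1/(q_n|q_nx-p_n|)=1/G^n(x)+q_{n-1}/q_n$. What we contribute is the direct proof, which treats all fractions alike and so makes that theory unnecessary.
\end{remark}

\section{Inverse branches and a non-extremal measure}\label{secbranches}

\subsection{Inverse branches}
The remaining theorems assert that good approximations exist, and to produce them we need some standard notation. The digits $a_n(x)=\lfloor1/G^n(x)\rfloor$, $n\ge0$, identify $X$ with the space of sequences in $\N$, and $G$ with the shift. Let $g_i(t)=1/(i+t)$. For a word $\omega\in\N^n$, possibly empty, let
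\[
g_\omega=g_{\omega_0}\circ\dots\circ g_{\omega_{n-1}},\qquad S_\omega=g_\omega([0,1]).
\]
A point $x\in X$ lies in $S_\omega$ exactly when its digits begin with $\omega$, and then $x=g_\omega(G^n(x))$. By induction on the length of $\omega$,
\[
g_\omega(t)=\frac{p_\omega+p'_\omega t}{q_\omega+q'_\omega t},\qquad
q_{\omega i}=iq_\omega+q'_\omega,\qquad q'_{\omega i}=q_\omega,
\]
where the coefficients are integers with determinant $\pm1$ and $0\le q'_\omega\le q_\omega$. Thus
\begin{equation}\label{distortion}
\frac1{4q_\omega^2}\le|g_\omega'|\le\frac1{q_\omega^2}\quad\text{on }[0,1].
\end{equation}
When $\omega$ consists of the first $n$ digits of $x$, write $p_n/q_n$ for the reduced fraction $p_\omega/q_\omega=g_\omega(0)$. Then $q_1<q_2<\cdots$, and
\begin{equation}\label{convergents}
\left|x-\frac{p_n}{q_n}\right|\le\frac{G^n(x)}{q_n^2}\le\frac1{a_nq_n^2},
\qquad q_n\le\prod_{j<n}(1+a_j).
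\end{equation}

\subsection{A non-extremal measure}
We apply the waiting-time argument of \cite[\S4]{FSU} to independent digits in place of a conformal measure. That independent digits give examples is known, as a special case of \cite[Corollary 4.5]{AN}.

\begin{theorem}\label{thmliouville}
For some $G$-invariant probability measure on $X$, almost every point is Liouville.
\end{theorem}

\begin{proof}
Let $b_1=1$ and $b_{k+1}=(1+b_k)^{k4^k}$. Choose the digits independently, each equal to $b_k$ with probability $2^{-k}$. The resulting measure is invariant. The least index $n_k$ with $a_{n_k}>b_k$ has expectation less than $2^k$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $n_k\le4^k$ for all large $k$. For such $k$, \eqref{convergents} gives $q_{n_k}\le(1+b_k)^{4^k}$, and so
\[
\left|x-\frac{p_{n_k}}{q_{n_k}}\right|\le\frac1{b_{k+1}}\le q_{n_k}^{-k}.
\]
Since $n_k\to\infty$, the number $x$ is Liouville.
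\end{proof}

\section{Proof of Theorem \ref{thmkhinchine}}\label{seckhinchine}

We turn to the Khinchine-type theorem.

\begin{theorem}\label{thmkhinchine}
Let $I\subset\N$ be infinite and let $h=\dim_H J_I$. If $\HH^h|_{J_I}$ is Ahlfors $h$-regular, then it obeys the Khinchine law with exponent $h$.
\end{theorem}

It is a special case of the next proposition, whose proof follows the outline of A. Ya. Khinchine's argument for Lebesgue measure \cite[Theorem 32]{Khi}. Aaronson and Nakada \cite[Theorem 5.1]{AN} have already obtained a dichotomy for ergodic invariant measures from a distortion property together with a condition at $0$. The version here does not assume invariance.

\begin{proposition}\label{proplaw}
Let $\alpha>0$, and let $m$ be a probability measure on $X$ such that
\begin{equation}\label{local}
m\big(g_\omega([0,r])\big)\asymp r^\alpha\,m(S_\omega)
\end{equation}
uniformly over all words $\omega$ and all $0<r\le1$. Then $m$ obeys the Khinchine law with exponent $\alpha$.
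\end{proposition}

We use P. L\'evy's conditional Borel--Cantelli lemma \cite[\S12.15]{Williams}: if $(\FF_n)$ is a filtration and $A_n\in\FF_{n+1}$, then almost every point at which $\sum_n m(A_n\mid\FF_n)=\infty$ lies in infinitely many $A_n$.

\begin{proof}
Let $\FF_n$ be generated by $a_0,\dots,a_{n-1}$. Then \eqref{local} says that
\begin{equation}\label{conditional}
m\big(G^n(x)\le r\mid\FF_n\big)\asymp r^\alpha\qquad(n\ge0,\ 0<r\le1).
\end{equation}
Suppose that $\theta(q)=q^2\psi(q)$ is nonincreasing, and set $\theta(t)=\theta(\lceil t\rceil)$ for real $t>0$. The series \eqref{series} equals $\sum_q\theta(q)^\alpha/q$. By Cauchy condensation, for any $b>1$ it converges if and only if $\sum_n\theta(b^n)^\alpha$ does.

\emph{Convergence.} By \eqref{conditional} and the Borel--Cantelli lemma, for almost every $x$ there is $N$ such that $G^n(x)>4\theta(\gamma^{n-1})$ for $n>N$. Since $\theta\to0$, for large $q$ we also have $G^n(x)>4\theta(q)$ for $n\le N$. Thus for large $q$ we have $G^n(x)>4\theta(q)$ whenever $\gamma^{n-1}\le q$, and Lemma \ref{lemeuclid} gives $|x-p/q|>\psi(q)$ for all $p$.

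\emph{Divergence.} By \eqref{convergents}, a point is $\psi$-approximable if it lies in infinitely many of the sets
\[
A_n=\{a_n\ge1/\theta(q_n)\}=\big\{G^n(x)\le1/\lceil1/\theta(q_n)\rceil\big\}\in\FF_{n+1}.
\]
As $q_n$ is $\FF_n$-measurable and $\theta$ is bounded, \eqref{conditional} gives $m(A_n\mid\FF_n)\asymp\theta(q_n)^\alpha$. By L\'evy's lemma it is enough to show that, for each $M$, the set
\[
E=\Big\{x:\sum_{n\ge1}\theta(q_n)^\alpha\le M\Big\}
\]
is null. By \eqref{conditional}, $m(a_j\ge k)\lesssim k^{-\alpha}$, so $\int\log(1+a_j)\,dm\le C$ with $C$ independent of $j$. Hence $\int\log q_n\,dm\le Cn$ by \eqref{convergents}. If $m(E)>0$, Markov's inequality provides $b>1$ such that $m(q_n>b^n)\le m(E)/2$ for all $n\ge1$. But then
\[
M\ge\sum_{n\ge1}\int_E\theta(q_n)^\alpha\,dm\ge\frac{m(E)}2\sum_{n\ge1}\theta(b^n)^\alpha=\infty,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmkhinchine}]
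Let $m$ be $\HH^h|_{J_I}$ normalized to have mass one. If $\omega$ has a letter outside $I$, both sides of \eqref{local} vanish. Otherwise $g_\omega(A)\cap J_I=g_\omega(A\cap J_I)$ for every Borel set $A\subset[0,1]$. An $L$-Lipschitz map multiplies $\HH^h$ by at most $L^h$. Applying this to $g_\omega$ and its inverse, we get from \eqref{distortion} that
\[
m(g_\omega(A))\asymp q_\omega^{-2h}m(A)\asymp m(S_\omega)\,m(A).
\]
In particular $S_i\subset[0,1/i]$ has positive measure for each $i\in I$. As $I$ is infinite, $0$ is in the support of $m$, so Ahlfors regularity gives $m([0,r])\asymp r^h$. Taking $A=[0,r]$ yields \eqref{local} with $\alpha=h$, and Proposition \ref{proplaw} applies.
\end{proof}

\section{Proof of Theorem \ref{thmexistence}}\label{secexistence}

It remains to construct examples in every dimension.

\begin{theorem}\label{thmexistence}
For each $0<\alpha\le1$, some Ahlfors $\alpha$-regular probability measure obeys the Khinchine law with exponent $\alpha$.
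\end{theorem}

For $\alpha=1$ use Theorem \ref{thmkhinchine} with $I=\N$, and from now on let $\alpha<1$. In \cite[\S7]{FSU} a single digit set is tuned until its pressure is exactly zero. We avoid the tuning by switching between two digit sets, one too large and one too small. The counting condition \eqref{count} and the idea for the set $D$ come from \cite{FSU}; related criteria go back to R. D. Mauldin and Urba\'nski \cite{MU}.

\subsection{Constructing the digit sets}
Let $\beta=2^{1/\alpha}>2$, and let $D$ be the set of integers
\[
1+\Big\lfloor\frac{\beta-1}{\beta-2}\sum_{j\ge0}e_j\beta^j\Big\rfloor,
\]
where $(e_j)$ runs over the finitely supported sequences of zeros and ones. If two sequences differ for the last time at $j$, the corresponding integers are distinct and at distance $\asymp\beta^j$. Exactly $2^j=\beta^{\alpha j}$ sequences are so related to a given one. Hence
\begin{equation}\label{count}
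\#\big(D\cap B(y,R)\big)\asymp R^\alpha\qquad(y\in D,\ R\ge1).
\end{equation}
It follows that any interval of length $R\ge1$ contains $\lesssim R^\alpha$ points of $D$. It also follows that, for a large constant $C$, every interval $[k,Ck)$ with $k\ge1$ contains $\asymp k^\alpha$ points of $D$. Summing over such intervals gives
\begin{equation}\label{tail}
\sum_{i\in D,\ i\ge k}i^{-2\alpha}\asymp k^{-\alpha}\qquad(k\ge1).
\end{equation}
These properties survive a finite modification of $D$, with different constants.

Let $\ell_\omega=1/(q_\omega(q_\omega+q_\omega'))$ be the length of $S_\omega$, so that $|g_\omega'|\asymp\ell_\omega$. With $t=q_\omega'/q_\omega\in[0,1]$ we have
\[
\frac{\ell_{\omega i}}{\ell_\omega}=\frac{1+t}{(i+t)(i+1+t)}\asymp i^{-2}.
\]
These ratios are at most $1/2$, and their sum over $i\le N$ is $N/(N+1+t)$. Put
\[
D^+=D\cup\{1,\dots,N\},\qquad D^-=D\setminus\{1,\dots,N\},\qquad
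Z_\omega^\pm=\sum_{i\in D^\pm}(\ell_{\omega i}/\ell_\omega)^\alpha.
\]
Then $Z_\omega^+\ge2^{1-\alpha}N/(N+2)$, while $Z_\omega^-\lesssim N^{-\alpha}$ by \eqref{tail}. Moreover $Z^\pm_\omega\asymp\sum_{i\in D^\pm}i^{-2\alpha}$. So we can fix first $N$ and then $K$ such that
\begin{equation}\label{switch}
K^{-1}\le Z_\omega^-\le1\le Z_\omega^+\le K\qquad\text{for all }\omega.
\end{equation}

\subsection{Constructing the measure}
We define \emph{admissible} words $\omega$ and their weights $w_\omega$ recursively, starting from the empty word with weight $1$. Given an admissible $\omega$, let
\[
(D_\omega,Z_\omega)=\begin{cases}(D^+,Z_\omega^+)&\text{if }w_\omega\ge1,\\(D^-,Z_\omega^-)&\text{if }w_\omega<1.\end{cases}
\]
For $i\in D_\omega$, declare $\omega i$ admissible with weight $w_\omega/Z_\omega$. By \eqref{switch}, all weights stay in $[K^{-1},K]$.

Assign to $S_\omega$ the mass $w_\omega\ell_\omega^\alpha$ if $\omega$ is admissible, and $0$ otherwise. By the definition of $Z_\omega$, the mass of $S_\omega$ is the sum of the masses of the $S_{\omega i}$. Kolmogorov's extension theorem therefore gives a probability measure $m$ on $X$ with
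\[
m(S_\omega)\asymp\ell_\omega^\alpha\qquad\text{for admissible }\omega.
\]
For such $\omega$ and for $k\in\N$, \eqref{tail} gives
\[
m\big(g_\omega([0,1/k])\big)\asymp\ell_\omega^\alpha\sum_{i\in D_\omega,\ i\ge k}i^{-2\alpha}\asymp k^{-\alpha}m(S_\omega).
\]
By monotonicity in $r$, \eqref{local} follows. So $m$ obeys the Khinchine law with exponent $\alpha$ by Proposition \ref{proplaw}.

\subsection{Ahlfors regularity}
\emph{Upper bound.} We show that $m(U)\lesssim|U|^\alpha$ for every nondegenerate closed interval $U\subset[0,1]$. Suppose first that $U$ lies in some $S_\omega$ and shares an endpoint with it. If that endpoint is $g_\omega(0)$, the bound follows from \eqref{local}. If it is $g_\omega(1)=g_{\omega1}(0)$, then either $U\subset S_{\omega1}$ and the previous case applies, or $|U|\ge\ell_{\omega1}\asymp\ell_\omega$ and we use $m(U)\le m(S_\omega)$.

In general, write $U=g_\omega([u,v])$ with $[u,v]\subset[0,1]$ and $\omega$ as long as possible. We may assume that $\omega$ is admissible and $u>0$. By maximality, $[u,v]$ contains the reciprocal of an integer; let $j\le k$ be the least and greatest such integers. Then $U$ consists of at most two intervals of the kind just treated, together with the $S_{\omega i}$ for $j\le i<k$. By \eqref{count} and \eqref{tail}, the latter have total mass
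\[
\lesssim\ell_\omega^\alpha\min\Big(\frac{k-j}{j^2},\frac1j\Big)^\alpha
\lesssim\ell_\omega^\alpha\Big(\frac1j-\frac1k\Big)^\alpha\lesssim|U|^\alpha.
\]

\emph{Lower bound.} The points of $X$ all of whose prefixes are admissible have full measure, so their closure contains the support of $m$. It therefore suffices to find, for such a point $x$ and for $0<r\le1$, mass $\gtrsim r^\alpha$ within distance $\lesssim r$ of $x$. Let $\omega$ be the longest prefix of $x$ with $\ell_\omega\ge r$, let $y\in D_\omega$ be the next digit, and put $\rho=r/\ell_\omega$. Then $y^{-2}\lesssim\rho\le1$.

If $\rho\ge1/y$, the interval $g_\omega([0,\rho])$ contains $x$, has length $\asymp r$, and has mass $\asymp r^\alpha$ by \eqref{local}.

If $\rho<1/y$, consider the $i\in D_\omega$ with $|i-y|\le\rho y^2/2$. There are $\gtrsim(\rho y^2)^\alpha$ of them: use \eqref{count} if $\rho y^2/2\ge1$, and take $i=y$ otherwise. Each satisfies $i\asymp y$, so $S_{\omega i}$ has mass $\asymp\ell_\omega^\alpha y^{-2\alpha}$ and lies within distance $\lesssim\ell_\omega(\rho+y^{-2})\lesssim r$ of $x$. Their total mass is $\gtrsim(\ell_\omega\rho)^\alpha=r^\alpha$.

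Thus $m$ is Ahlfors $\alpha$-regular, which proves Theorem \ref{thmexistence}.\qed

\end{document}
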